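\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{{c_\star}}
\newcommand{\dy}{\partial_y}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Capture and escape near a minimal-mass soliton]{Capture and escape
near a minimal-mass soliton for a Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of a generalized Korteweg--de Vries equation
that start near a nondegenerate minimal-mass soliton. Marzuola, Raynor
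\& Simpson modeled such solutions for short times by a formal system of
ODEs. We prove that, for every small $H^1$ perturbation, the speed obeys
a Riccati equation with controlled errors for as long as the solution
stays near the soliton. This gives shadowing for all time, the escape
time, and a capture criterion with an optimal exponent. For data
localized on the right, a Lipschitz hypersurface separates capture from
escape. All escaping solutions follow a single solution of minimal mass.
We need no spectral hypothesis, and we show that doubly-critical
solitons do not exist.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the generalized Korteweg--de Vries (KdV) equation
\begin{equation}\label{e:kdv}
u_t+\partial_x(f(u))+u_{xxx}=0,
\end{equation}
with $f$ smooth and $f(0)=f'(0)=0$. The model case is the saturated
nonlinearity
\begin{equation}\label{e:sat}
f(s)=\frac{s^p}{1+\gamma s^{p-q}},\qquad \gamma>0,
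\end{equation}
with integers $1<q<5<p$. Solitons are the solutions $\phi_c(x-ct)$ whose
profile is positive, even and decaying, so that
\begin{equation}\label{e:soliton}
\dy^2\phi_c-c\phi_c+f(\phi_c)=0.
\end{equation}
With $F(s)=\int_0^sf$, the flow conserves the energy and the momentum,
\[
E(u)=\int\tfrac12u_x^2-F(u),\qquad N(u)=\tfrac12\int u^2.
\]
We put $\calN_c=N(\phi_c)$ and $\calI_c=\int\phi_c$. Primes on $\phi_c$,
$\calN_c$ and $\calI_c$ denote derivatives in $c$. A soliton is stable
if $\calN_c'>0$ and unstable if $\calN_c'<0$ \cite{BSS}. The
\emph{minimal-mass} soliton $\phi=\phi_\cs$, where $\cs>0$, lies between
these two regimes. We assume that
\begin{gather}
\calN'_\cs=0<\calN''_\cs,\label{e:H1}\\
sf(s)>2F(s)\quad\text{for }0<s\le\phi(0).\label{e:H2}
\end{gather}
Condition \eqref{e:H2} always holds for \eqref{e:sat}, because $f(s)/s$
is increasing. Condition \eqref{e:H1} says that the minimum is
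nondegenerate, as was found numerically in \cite{MRS} for
$(p,q,\gamma)=(6,3,\frac14)$. Only the values of $f$ near $[0,\phi(0)]$
will matter, so we take $f$ compactly supported. Then \eqref{e:kdv} is
globally well posed in $H^1$; see \cite{KPV} and \cite[Remark 3]{MM}.

Pelinovsky \& Grimshaw \cite{PG} gave a formal asymptotic theory of
solitons near the stability boundary. Comech, Cuccagna \& Pelinovsky
\cite{CCP} proved that $\phi$ is unstable and identified a saddle-node
normal form. They assumed that $\calI'_\cs\neq0$ and that the
linearization has no nonzero eigenvalues in a weighted space. Martel \&
Merle \cite{MM} proved, for a class containing \eqref{e:sat}, that a
solution which stays near a soliton forever converges locally to a
soliton. Their theorem gives no rate and does not say which solutions
stay. Marzuola, Raynor \& Simpson \cite{MRS} dropped the continuous
spectrum to obtain the system
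\begin{equation}\label{e:mrs}
\dot\eta=\zeta-Q_2\zeta^2,\qquad
\dot\zeta=\lambda'_\cs\eta\zeta-Q_3\zeta^2,\qquad\eta=c-\cs,
\end{equation}
and compared it with simulations over finite times. They asked what
becomes of the perturbed soliton, and whether some $f$ has a
doubly-critical soliton, one with $\calN_c'=\calI_c'=0$.

We answer the second question in the negative, and the first for as long
as the solution remains near $\phi$. Let
\begin{equation}\label{e:consts}
m=N(u_0)-\calN_\cs,\qquad
\ell=\Big(\frac{2|m|}{\calN''_\cs}\Big)^{1/2},\qquad
\beta=\frac{(\calI'_\cs)^2}{\calN''_\cs}.
\end{equation}
In the notation of \eqref{e:mrs}, $\beta=-2/\lambda'_\cs$. For data
$u_0$ close to $\phi$ in $H^1$ we prove the following.
\begin{itemize}
\item If $|m|\gg\norm{u_0-\phi}_{L^2}^{4/3}$, the sign of $m$ decides
the outcome. For $m>0$ we have $\eta\approx\ell\tanh(\ell t/\beta)$ for
all $t\ge0$. For $m<0$ the solution escapes at a time close to
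$\pi\beta/2\ell$. The exponent $4/3$ is optimal
(Theorem \ref{t:shadow}).
\item If the solution converges to $\phi$ itself and $u_0$ has mild
algebraic decay on the right, then $t\eta(t)$ tends to $0$ or to $\beta$
(Theorem \ref{t:rate}).
\item For data with exponential decay on the right, the boundary between
capture and escape is a Lipschitz graph, and we describe every solution
on it (Theorem \ref{t:threshold}).
\item All escaping solutions follow one solution $U$, which has minimal
mass. Up to translations, the soliton and $U(-t,-x)$ are the only
solutions with $m\le0$ that do not escape (Theorem \ref{t:minimal}).
\end{itemize}

The last two statements are modeled on the theory for $f(s)=s^5$ of
Martel, Merle \& Rapha\"el \cite{MMR1,MMR2} and of the same authors with
Nakanishi \cite{MMNR}; see also Lan \cite{Lan} for small saturated
perturbations of $s^5$. That theory is built on a scaling symmetry which
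is absent here. For supercritical powers, special solutions and
invariant manifolds were constructed in \cite{Combet,JLZ} from an
unstable eigenvalue, which $\phi$ does not have. For the Schr\"odinger
equation, long-time oscillation near the minimal mass was proved in
\cite{CM}.

In Section \ref{s:lin} we verify the two hypotheses that linear decay
requires. Section \ref{s:mod} reduces \eqref{e:kdv} to a planar system,
using the weighted spaces of Pego \& Weinstein \cite{PW} and a splitting
due to Mizumachi \cite{Miz,MT}. The usual way of closing the estimates
divides by $\calN_c'$. We replace it with a Lyapunov function for the
planar system. Section \ref{s:comp} compares pairs of solutions, and
Section \ref{s:results} states and proves the theorems.

\section{The Linearized Operator}\label{s:lin}

Fix $a=\sqrt\cs/8$. Let $H^j_a=\{w:e^{ay}w\in H^j\}$, let
$\norm{\cdot}_a$ be the norm of $L^2_a=H^0_a$, and let
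$\inner{\cdot}{\cdot}$ be the unweighted pairing. For $c$ near $\cs$,
the profile $\phi_c$ is smooth in $(c,y)$, strictly decreasing for
$y>0$, and $O(e^{-4a|y|})$ together with its derivatives. Set
\[
L_c=-\dy^2+c-f'(\phi_c),\quad A_c=\dy L_c,\quad
e_{1,c}=-\dy\phi_c,\quad e_{2,c}=\phi_c'.
\]
We drop the subscript when $c=\cs$. By \eqref{e:soliton},
$L_ce_{1,c}=0$ and $L_ce_{2,c}=-\phi_c$. By Sturm theory, $L$ has one
negative eigenvalue on $L^2$ and its kernel is spanned by $e_1$.

The first lemma uses neither \eqref{e:H1} nor \eqref{e:H2}.

\begin{lemma}\label{l:double}
For any $f$ and any soliton of speed $c>0$, $\calN_c'\le0$ implies
$\calI_c'<0$. In particular, no soliton is doubly critical.
\end{lemma}

\begin{proof}
The Wronskian of $e_{2,c}$ and $\dy\phi_c$ has derivative
$\phi_c\dy\phi_c$. Hence
\[
\dy e_{2,c}\,\dy\phi_c-e_{2,c}\,\dy^2\phi_c=\tfrac12\phi_c^2.
\]
At $y=0$ this gives $e_{2,c}(0)>0$. For $y>0$ it says that
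$e_{2,c}/\dy\phi_c$ has derivative $\phi_c^2/2(\dy\phi_c)^2$, which is
positive and tends to $1/2c$. So $e_{2,c}$ changes sign exactly once on
$(0,\infty)$, at a point $y_0$. Therefore
\[
\calN_c'-\phi_c(y_0)\calI_c'=\int(\phi_c-\phi_c(y_0))\,e_{2,c}>0.
\qedhere
\]
\end{proof}

We recall the generalized kernel from \cite{CCP,MRS}. The function
$\Theta=\int_{+\infty}^ye_2$ is orthogonal to $e_1$, since
$\calN'_\cs=0$. Thus $Le_3=\Theta$ has a solution which, with its
derivatives, is bounded and is $O(e^{-4ay})$ at $+\infty$. We have
$Ae_1=0$, $Ae_2=e_1$, $Ae_3=e_2$, and by Lemma \ref{l:double},
\[
\kappa\equiv\inner{\phi}{e_3}=-\inner{e_2}{\Theta}
=\tfrac12(\calI'_\cs)^2>0.
\]
The corresponding chain for $A^*=-L\dy$ is
\[
g_1=\phi,\qquad g_2=\int_{-\infty}^ye_2(s)\,ds,\qquad
g_3=\int_{-\infty}^ye_3(-s)\,ds.
\]
The pairing $\inner{g_i}{e_j}$ equals $0$ for $i+j<4$ and $\kappa$ for
$i+j=4$. So the span of the $g_i$ has a basis with
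$\inner{\hat g_i}{e_j}=\delta_{ij}$, and
\begin{equation}\label{e:dual}
\kappa\hat g_3=\phi,\qquad\kappa\hat g_2-g_2\in\R\phi,\qquad
|\dy\hat g_i|\lesssim\min(1,e^{2ay}).
\end{equation}
Define $\Pi w=w-\sum_i\inner{\hat g_i}{w}e_i$.

The next proof combines the localization of eigenfunctions, as in
\cite{PW}, with the virial identity of \cite[Lemma 3.2]{MM}. The latter
states that, for real $\psi\in H^2$ and $\varpi=-\phi_y/\phi$,
\begin{equation}\label{e:virial}
-\int\psi_y\,L(\varpi\psi)
=\frac32\int\big(\dy(\psi/\phi)\big)^2\big(\phi f(\phi)-2F(\phi)\big).
\end{equation}

\begin{proposition}\label{p:spec}
The only eigenvalue of $A$ on $L^2_a$ with $\re\lambda\ge0$ is $0$, and
its algebraic multiplicity is three.
\end{proposition}

\begin{proof}
If $Aw=0$, then $Lw$ is a constant in $L^2_a$. So $Lw=0$ and $w$ is a
multiple of $e_1$. The chain stops at $e_3$, because $A^*\phi=0$ and
$\kappa\ne0$.

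Suppose $Aw=\lambda w$ with $\re\lambda\ge0$ and $\lambda\ne0$, and put
$\psi=Lw$. The coefficients of this ODE converge exponentially at
$\pm\infty$, and the limiting characteristic equation is
$\cs r-r^3=\lambda$. For $r=-s+i\omega$,
\begin{equation}\label{e:symbol}
\re(\cs r-r^3)=-s(\cs-s^2+3\omega^2),
\end{equation}
so no root has $-\sqrt\cs<\re r<0$. Hence $w$ decays exponentially at
$+\infty$. It also does so at $-\infty$, except possibly for a term
$Be^{i\omega y}$ when $\lambda=i\omega(\omega^2+\cs)$. In that case,
multiply $\lambda w=\psi_y$ by $\bar\psi$, integrate over $(y,\infty)$,
take real parts and let $y\to-\infty$. This gives
\[
\omega^2(\omega^2+\cs)|B|^2=-\tfrac12(\omega^2+\cs)^2|B|^2,
\]
so $B=0$. Thus $w$ and its derivatives always decay exponentially.

If $\re\lambda>0$, pairing the equation with $\bar\psi$ and with $\phi$
gives $\int\bar wLw=\int w\phi=0$. The Hermitian form of $L$ then
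vanishes on the span of $e_1,e_2,w$. Such a space has dimension at most
two. So $w$ lies in the span of $e_1,e_2$, where $A$ is nilpotent, and
$w=0$.

If $\re\lambda=0$, then $\lambda\psi=L\psi_y$ gives
$\re\int\psi_yL(\varpi\bar\psi)=0$. By \eqref{e:virial} and
\eqref{e:H2}, $\psi$ is a multiple of $\phi$. Then
$\lambda\psi=L\psi_y=0$, and so $\lambda w=\psi_y=0$.
\end{proof}

We will use this in the following form, proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:norm}
There are $b>0$ and an equivalent Hilbert norm $\norm{\cdot}_*$ on
$\Pi L^2_a$ with the following property. If $w\in C_t\Pi L^2_a$ solves
$w_t=Aw+\Pi R$ with $R\in C_tH^{-1}_a$, then $\norm{w}_*^2$ is
absolutely continuous and
\[
\frac d{dt}\norm{w}_*^2\le-4b\norm{w}_*^2+C\norm{R}_{H^{-1}_a}^2.
\]
\end{lemma}

\section{Modulation Equations}\label{s:mod}

From now on $\alpha>0$ is small and fixed, and $\delta_0\le\alpha^5$ is
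small depending on $\alpha$. The constants $C,k>0$ and those implicit in
$\lesssim$ depend only on $f$ and $\cs$. Let $\calW=H^1\cap H^1_a$. We
split the data as
\begin{equation}\label{e:data}
\begin{gathered}
u_0=\phi+z_0+v_0,\\
\delta=\norm{z_0}_{L^2}+\norm{v_0}_\calW,\qquad
\delta_1=\norm{z_0}_{H^1}+\norm{v_0}_\calW\le\delta_0.
\end{gathered}
\end{equation}
Note that $|m|\lesssim\delta$. The choice $v_0=0$ covers all small $H^1$
perturbations. The choice $z_0=0$ gives more information for localized
ones.

As in \cite{Miz,MT}, let $Z$ solve \eqref{e:kdv} with data $z_0$. The
conservation laws give $\norm{Z}_{L^2}\le\delta$ and
$\norm{Z}_{H^1}\lesssim\delta_1$. Moreover,
$u-Z\in C_tL^2_a\cap C^1_tH^{-3}_a$ for $t\ge0$; see Appendix
\ref{s:app}. With $y=x-\rho(t)$ and $z(t,y)=Z(t,x)$, we write
\begin{equation}\label{e:decomp}
u=\phi_{c(t)}(y)+\eps(t,y),\qquad\eps=z+v,\qquad
\inner{\hat g_1}{v}=\inner{\hat g_2}{v}=0.
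\end{equation}
At the soliton, the Jacobian of the two constraints with respect to
$(\rho,c)$ is minus the identity. The implicit function theorem
therefore gives $\rho$ and $c$ as smooth functions of $u-Z\in H^{-3}_a$,
so they are $C^1$ in time. Put
\begin{gather*}
\eta=c-\cs,\qquad\dot\xi=\dot\rho-c,\qquad
v=\zeta e_3+w,\quad w=\Pi v,\\
X=\norm{v}_a,\qquad\nu=\norm{e^{-a|y|}z}_{L^2}.
\end{gather*}
At $t=0$ we have $|\rho|+|\eta|+\norm{v}_{L^2}+X\lesssim\norm{v_0}_\calW$.
Let $[0,T)$ be the maximal interval on which \eqref{e:decomp} holds with
\begin{equation}\label{e:boot}
\max(|\eta|,X,\norm{\eps}_{H^1})<\alpha.
\end{equation}
If $T<\infty$, the decomposition extends slightly past $T$.

Subtracting the equations for $u$ and $Z$, we find
$v_t=Av-\dot\xi e_1-\dot\eta e_2+R$, where
\begin{equation}\label{e:R}
\begin{split}
R&=-\dot\xi(e_{1,c}-e_1)-\dot\eta(e_{2,c}-e_2)
+\dy\big[(\dot\xi+\eta)v-G\big],\\
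G&=f(\phi_c+z+v)-f(\phi_c)-f(z)-f'(\phi)v.
\end{split}
\end{equation}
Projecting gives
\begin{equation}\label{e:proj}
\dot\xi=\inner{\hat g_1}{R},\quad
\dot\eta-\zeta=\inner{\hat g_2}{R},\quad
\dot\zeta=\inner{\hat g_3}{R},\quad w_t=Aw+\Pi R.
\end{equation}
The equation for $\zeta$ contains terms linear in $z$, which need not be
integrable in time. We work instead with
\[
\mu=m-\tfrac12\norm{\eps}_{L^2}^2,\qquad
n(\eta)=\calN_{\cs+\eta}-\calN_\cs,\qquad D=\mu-n(\eta).
\]
Here $\mu$ is the excess momentum that has not been radiated; a similar
correction is applied to the speed in \cite{MT}. Conservation of $N$
gives $D=\inner{\phi_c}{\eps}$. Differentiating
$\mu=\inner{\phi_c}{\phi_c+\eps}-\calN_c-\calN_\cs$ and using
$L_c\dy\phi_c=0$, we obtain
\begin{equation}\label{e:mudot}
\dot\mu=\dot\eta\inner{e_{2,c}}{\eps}+\dot\xi\inner{e_{1,c}}{\eps}
-\inner{e_{1,c}}{f(\phi_c+\eps)-f(\phi_c)-f'(\phi_c)\eps}.
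\end{equation}

Pointwise, $|G|\lesssim(|\eta|+|z|+|v|)|v|+e^{-2a|y|}|z|$. Together with
\eqref{e:dual}, this gives
\[
|\inner{\hat g_i}{R}|\lesssim(|\eta|+X)(|\dot\xi|+|\dot\eta|+X)+\nu.
\]
Also $\kappa\zeta=\inner{\phi}{v}$. Under \eqref{e:boot} we conclude that
\begin{equation}\label{e:basic}
\begin{gathered}
|\dot\xi|+|\dot\eta-\zeta|+|D-\kappa\zeta|\lesssim(|\eta|+X)X+\nu,\\
|\dot\mu|\lesssim X^2+\nu^2,\qquad
\norm{R}_{H^{-1}_a}\lesssim\alpha X+\nu,\qquad
X\lesssim|D|+\norm{w}_*+\nu.
\end{gathered}
\end{equation}
In particular, $\dot\rho\ge\cs/2$.

To estimate $\nu$ we use Kato's identity \cite{Kato}. For a weight
$\chi=\chi(x-r(t))$, it reads
\begin{equation}\label{e:kato}
\frac d{dt}\int Z^2\chi=\int-3Z_x^2\chi'+Z^2(\chi'''-\dot r\chi')
+2\big(Zf(Z)-F(Z)\big)\chi'.
\end{equation}
Take $\chi(x)=1+\tanh ax$, so that $|\chi'''|\le\cs\chi'/16$. If
$\dot r\ge\cs/4$, the right side is at most $-k\int Z^2\chi'$. We use
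$r(s)=\rho(s)$ for $s\ge t$ and $r(s)=\rho(t)-\cs(t-s)/4$ for $s\le t$.
The result is
\begin{equation}\label{e:nu}
\nu(t)^2+\int_t^T\nu^2\lesssim\Gamma(t)\equiv
\int z_0^2\,\chi(x-\cs t/4)\,dx\lesssim\delta^2.
\end{equation}

We can now eliminate the continuous spectrum.

\begin{proposition}\label{p:planar}
On $[0,T)$ we have
\begin{equation}\label{e:planar}
\begin{gathered}
|\kappa\dot\eta-D|+|\dot\xi|\lesssim(|\eta|+|D|)|D|+h,\\
|\dot\mu|\lesssim D^2+h^2,\qquad X+\nu\lesssim|D|+h,
\end{gathered}
\end{equation}
where $h\ge0$ satisfies
\begin{equation}\label{e:h}
h(t)^2+\int_t^Th^2\lesssim\Gamma(t/2)+\delta^2e^{-bt}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{l:norm} and \eqref{e:basic} give
\begin{equation}\label{e:w}
\frac d{dt}\norm{w}_*^2\le-3b\norm{w}_*^2+C\alpha^2D^2+C\nu^2.
\end{equation}
In contrast, $D$ varies slowly:
$|\dot D|=|\dot\mu-n'(\eta)\dot\eta|\lesssim\alpha(|D|+\norm{w}_*+\nu)$.
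Hence $Y=\norm{w}_*^2-D^2$ satisfies
\begin{equation}\label{e:Y}
\dot Y\le-2bY+C\nu^2.
\end{equation}
It follows that
\begin{equation}\label{e:slave}
\begin{gathered}
\norm{w}_*^2\le D^2+Ch^2,\\
h^2\equiv\nu^2+e^{-2bt}\norm{w(0)}_*^2+\int_0^te^{-2b(t-s)}\nu(s)^2\,ds.
\end{gathered}
\end{equation}
Now \eqref{e:basic} gives \eqref{e:planar}, and \eqref{e:nu} gives
\eqref{e:h}.
\end{proof}

To leading order, \eqref{e:planar} is the Riccati equation
$\kappa\dot\eta=\mu-\frac12\calN''_\cs\eta^2$ with $\mu$ constant. This
is the normal form of \cite{CCP}, and its time derivative is
\eqref{e:mrs} without the $\zeta^2$ terms. The next result shows that
the errors do not accumulate.

\begin{proposition}\label{p:dich}
On $[0,T)$,
\begin{equation}\label{e:apriori}
\begin{split}
\norm{\eps}_{L^2}^2+\int_0^tD^2&\lesssim\delta^2+|m\eta|+|\eta|^3,\\
\norm{\eps}_{H^1}^2&\lesssim\delta_1^2+|m\eta|+|\eta|^3.
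\end{split}
\end{equation}
Let $\Lambda=|m|^{1/2}+\delta^{2/3}$. There is a constant $K$ such that
$\eta\le2K\Lambda$, and
\begin{equation}\label{e:noreturn}
\eta(s)<-2K\Lambda\quad\text{implies}\quad T-s\lesssim\eta(s)^{-4}.
\end{equation}
Exactly one of the following occurs.
\begin{itemize}
\item The solution \emph{escapes}: $T<\infty$ and $\eta(T)=-\alpha$.
\item The solution is \emph{trapped}: $T=\infty$,
$|\eta|\le2K\Lambda$, $X+\nu+|D|\to0$, and $c(t)$ has a limit
$c_+=\cs+\eta_+$.
\end{itemize}
If $m<0$, the solution escapes.
\end{proposition}

\begin{proof}
Let $\Phi=\eta\mu-\int_0^\eta n$. By \eqref{e:planar},
\[
\dot\Phi=\dot\eta D+\eta\dot\mu\ge D^2/2\kappa-Ch^2.
\]
So for $s<t$,
\begin{equation}\label{e:lyap}
|\mu(t)-\mu(s)|+\int_s^tD^2\lesssim|\Phi(s)|+|\Phi(t)|+\int_s^th^2.
\end{equation}
Take $s=0$. We have $|\Phi(0)|+|\mu(0)-m|\lesssim\delta^2$ and
$|\Phi|\lesssim|m\eta|+\alpha\norm{\eps}_{L^2}^2+|\eta|^3$. This proves
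the first line of \eqref{e:apriori}.

Next, $\phi_c$ is a critical point of $E+cN$, and the derivative of
$(E+cN)(\phi_c)$ in $c$ is $\calN_c$. Hence
\begin{align*}
\tfrac12\norm{\eps_y}_{L^2}^2+O(\norm{\eps}_{L^2}^2)
&=(E+cN)(u_0)-(E+cN)(\phi_c)\\
&=O(\delta_1^2)+m\eta-\int_0^\eta n,
\end{align*}
which proves the second line. Thus $\norm{\eps}_{H^1}\lesssim\alpha^{3/2}$
and $X\lesssim|D|+h\lesssim\alpha^2$. So $T<\infty$ forces
$|\eta(T)|=\alpha$.

For $K$ large, $|\eta|\ge K\Lambda$ implies $D\le m-n(\eta)\le-k\eta^2$.
In this region $\dot\eta\le-k\eta^2+Ch$, and therefore
\[
\frac d{dt}\eta^3\le-k\eta^4+Ch^2.
\]
So $\eta^3$ can increase by at most $C\delta^2\le C\Lambda^3$ during a
visit to the region. Since $|\eta(0)|\le K\Lambda$, this gives
$\eta\le2K\Lambda$. If $\eta(s)<-2K\Lambda$, it gives
$\eta^3\le\eta(s)^3/2$ on $[s,T)$ and $\int_s^T\eta^4\lesssim1$. This
proves \eqref{e:noreturn}.

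Suppose $T=\infty$. Then $D\in L^2(0,\infty)$ and $\dot D$ is bounded,
so $D\to0$. Also $h\to0$ and $\dot\mu\in L^1$. Hence $n(\eta)=\mu-D$
converges. Since $n$ is at most two-to-one, $\eta$ converges as well.
Finally, $m\ge\lim\mu=n(\eta_+)\ge0$.
\end{proof}

The qualitative convergence here recovers that of \cite{MM}. A trapped
solution stays within $C\delta_1^{1/2}$ of the translates of $\phi$ in
$H^1$. An escaping one is at distance at least $k\alpha$ at time $T$,
because $e_2(0)>0$. So the alternative does not depend on the splitting
\eqref{e:data}, and escape is an open condition on $u_0$. The limit
$c_+$ does not depend on the splitting either, since
$\norm{u(t)}_{L^\infty}\to\phi_{c_+}(0)$.

\section{Comparison Methods}\label{s:comp}

In this section $Z=0$, so that $\nu=0$ and $\eps=v$. By \eqref{e:basic},
the estimates \eqref{e:planar} then hold with $h=0$ at any time when
$\norm{w}_*\le|D|$.

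\subsection{Monotonicity of the Speed}

Let $t_0=\inf\{t:Y(t)<0\}$, with $t_0=T$ if the set is empty. Before
$t_0$ we have $|D|\le\norm{w}_*$, so \eqref{e:w} gives
\begin{equation}\label{e:layer}
|\dot\eta|+|D|+X\lesssim e^{-bt}\norm{w(0)}_*\lesssim\delta e^{-bt},
\qquad0\le t<t_0.
\end{equation}
After $t_0$ we have $\norm{w}_*<|D|$, by \eqref{e:Y}. Then $D$ does not
vanish and $\dot\eta$ has its sign. So \emph{the speed is strictly
monotone on $(t_0,T)$}. This proves the absence of oscillation observed
in \cite{MRS}.

We call a trapped solution with $c_+\le\cs$ a \emph{threshold solution}.
It is \emph{fast} if $t_0=\infty$ and \emph{slow} otherwise.

\begin{lemma}\label{l:slow}
A slow solution has $c_+=\cs$. For $t>t_0$ it satisfies $\eta>0$,
$\zeta<0$, $X\approx|\zeta|\approx\eta^2$, $|\dot\xi|\lesssim\eta^3$, and
\begin{equation}\label{e:recip}
\frac d{dt}\frac1\eta=\frac1\beta+O(\eta).
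\end{equation}
On $[0,\infty)$ it satisfies
\begin{equation}\label{e:slow}
|\eta|+X\lesssim\frac1{\delta^{-1}+|t|},\qquad
\int X\,dt+\int_{\{t\eta<0\}}|\eta|\,dt\lesssim\delta.
\end{equation}
\end{lemma}

\begin{proof}
For $t>t_0$ we use $\eta$ as the independent variable. By
\eqref{e:planar}, $dD/d\eta=-n'(\eta)+O(D)$. Since $D\to0$,
\[
D=-\int_{\eta_+}^\eta n'(r)\,e^{O(|\eta-r|)}\,dr.
\]
Now $D$ has the sign of $\dot\eta$, which is the sign of $\eta_+-\eta$.
If $\eta_+<0$, the formula gives the opposite sign for large $t$. So
$\eta_+=0$ and $D=-n(\eta)(1+O(\eta))<0$. The claims for $t>t_0$ follow
from \eqref{e:basic}, since $\beta=2\kappa/\calN''_\cs$.

By \eqref{e:layer}, $\eta(t_0)\lesssim\delta$. If $t_0>0$, then also
$\eta(t_0)^2\lesssim|D(t_0)|\lesssim e^{-bt_0}$. In either case
$1/\eta(t_0)\gtrsim\delta^{-1}+t_0$. We obtain \eqref{e:slow} by using
\eqref{e:recip} after $t_0$, and \eqref{e:layer} together with
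$|\eta(t)-\eta(t_0)|\lesssim\delta e^{-bt}$ before $t_0$.
\end{proof}

\subsection{Differences of Solutions}

Consider two solutions, each in its own frame. We mark the second with a
tilde and write $\Delta\eta=\tilde\eta-\eta$, and so on. In this
subsection $\delta\le\alpha$ is any number such that both satisfy
\begin{equation}\label{e:small}
|\eta|+X+\norm{v}_{H^1}\lesssim\delta.
\end{equation}
For threshold solutions we may take the sum of their sizes in
\eqref{e:data}, by \eqref{e:apriori}, \eqref{e:layer} and
\eqref{e:slow}.

In \eqref{e:R} we have $\partial_vG=O(\delta)$ and
$\partial_cG=O(|v|)$. The Taylor remainder in \eqref{e:mudot} has
derivatives $O(|v|)$ in $v$ and $O(v^2)$ in $c$. Also
$\tilde X\le X+\norm{\Delta v}_a$. We subtract the two copies of each
equation, and use \eqref{e:proj} to absorb the terms
$\delta(|\Delta\dot\xi|+|\Delta\dot\eta|)$. This gives
\begin{equation}\label{e:diff}
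\begin{split}
\norm{\Delta R}_{H^{-1}_a}+|\Delta D-\kappa\Delta\zeta|
&\lesssim\delta\norm{\Delta v}_a+X|\Delta\eta|,\\
|\Delta\dot\eta-\Delta\zeta|+|\Delta\dot\zeta|
&\lesssim\norm{\Delta R}_{H^{-1}_a},\\
|\Delta\dot\mu|&\lesssim(X+\tilde X)(\norm{\Delta v}_a+X|\Delta\eta|).
\end{split}
\end{equation}

\begin{lemma}\label{l:compare}
Let $J=[0,\infty)$ or $J=(-\infty,0]$. Suppose both solutions satisfy
\eqref{e:slow} and \eqref{e:small} on $J$, and that $\mu,\tilde\mu\to0$
as $|t|\to\infty$. Let $d=|\Delta\eta(0)|+\norm{\Delta w(0)}_*$ in the
first case and $d=|\Delta\eta(0)|$ in the second. Then
$\sup_J|\Delta\mu|\lesssim\delta d$. If $d=0$, then $\Delta\eta$ and
$\Delta v$ vanish on $J$.
\end{lemma}

\begin{proof}
The quantities
\[
P=\sup_J|\Delta\mu|,\qquad B=\sup_J\frac{|\Delta\eta|}{\delta^{-1}+|t|}
\]
are finite. Write $\Delta D=\Delta\mu-\bar n\Delta\eta$, where
$\bar n=\int_0^1n'(\eta+s\Delta\eta)\,ds$. By \eqref{e:slow},
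$|\Delta D|+X|\Delta\eta|\lesssim P+B$. So \eqref{e:diff} gives
\[
\norm{\Delta v}_a\lesssim\norm{\Delta w}_*+P+B,\qquad
\norm{\Delta R}_{H^{-1}_a}\lesssim\delta\norm{\Delta w}_*+P+B.
\]
We apply Lemma \ref{l:norm} to the bounded function $\Delta w$,
integrating from the left end of $J$, and find
\begin{equation}\label{e:dv}
\norm{\Delta v}_a\lesssim de^{-b|t|}+P+B.
\end{equation}
Next,
\[
\kappa\Delta\dot\eta=-(\bar n+O(X))\Delta\eta+\Delta\mu
+O(\delta\norm{\Delta v}_a).
\]
Since $n'(\eta)$ has the sign of $\eta$, \eqref{e:slow} shows that the
negative part of $\bar n\operatorname{sgn}t$ has integral $O(\delta)$.
Gronwall's inequality, started from $t=0$, gives
$|\Delta\eta|\lesssim d+|t|(P+\delta B)$. Hence $B\lesssim\delta d+P$.
Integrating $\Delta\dot\mu$ from the infinite end of $J$ gives
$P\lesssim\delta(d+P+B)$. Thus $P+B\lesssim\delta d$, and \eqref{e:dv}
completes the proof.
\end{proof}

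\begin{proposition}\label{p:lip}
Any two threshold solutions satisfy
\[
|\Delta\zeta(0)|\lesssim\delta\big(|\Delta\eta(0)|+\norm{\Delta w(0)}_*\big).
\]
\end{proposition}

\begin{proof}
If both are slow, this follows from Lemma \ref{l:compare} and the first
line of \eqref{e:diff}. So let the first be fast, with
$X\lesssim\delta e^{-bt}$. Put
$S=\norm{\Delta w}_*^2+e^{-2bt}(\Delta\eta)^2$. Lemma \ref{l:norm} and
\eqref{e:diff} give
\[
\dot S\le-bS+C(\Delta\zeta)^2,\qquad
|\Delta\dot\zeta|+|\Delta\dot\eta-\Delta\zeta|
\lesssim\delta(|\Delta\zeta|+\sqrt S).
\]
Suppose that $|\Delta\zeta(0)|>M\delta\sqrt{S(0)}$, where $M$ is a large
constant and $\delta\ll1/M$. Let $r=S/(\Delta\zeta)^2$. While
$r\le(M\delta)^{-2}$, we have
\[
|\Delta\dot\zeta/\Delta\zeta|\le C\delta(1+\sqrt r)\le b/4,\qquad
\dot r\le-br/2+C.
\]
So this condition persists, $\Delta\zeta$ never vanishes, and
$\sqrt r\le C+(M\delta)^{-1}e^{-bt/4}$. Consequently
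\[
\frac{\Delta\zeta(t)}{\Delta\zeta(0)}\ge\frac12e^{-C\delta t},\qquad
\frac{\Delta\dot\eta}{\Delta\zeta}\ge\frac12,\qquad
\frac{\Delta\eta(\infty)}{\Delta\zeta(0)}
\ge\frac1{4C\delta}-\frac1{M\delta}>0.
\]
By the first inequality, the second solution is not fast. It is
therefore slow, and Lemma \ref{l:slow} gives $\Delta\zeta<0$ for large
$t$, hence for all $t$. But $\Delta\eta(\infty)=-\eta_+\ge0$, which
contradicts the third inequality.
\end{proof}

\section{Shadowing and Classification Results}\label{s:results}

All results below assume \eqref{e:H1}, \eqref{e:H2} and
$\norm{u_0-\phi}_{H^1}\le\delta_0$. Escape and trapping are as in
Proposition \ref{p:dich}, and $m,\ell,\beta$ are as in \eqref{e:consts}.
Unless we say otherwise, $v_0=0$ in \eqref{e:data}. Thus
$\delta=\norm{u_0-\phi}_{L^2}$ and $\eta(0)=0$.

\subsection{Data in the Energy Space}

\begin{theorem}\label{t:shadow}
There is $\theta_0>0$ such that the following holds whenever
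$\theta\equiv\delta|m|^{-3/4}\le\theta_0$.
\begin{itemize}
\item[(a)] If $m>0$, the solution is trapped, $c_+>\cs$, and
\[
\sup_{t\ge0}\big|\eta(t)/\ell-\tanh(\ell t/\beta)\big|\lesssim\theta.
\]
\item[(b)] If $m<0$, the solution escapes, and
\[
\sup_{0\le t\le T}\big|\arctan(\eta(t)/\ell)+\ell t/\beta\big|
\lesssim\theta,\qquad T=\frac{\pi\beta}{2\ell}(1+O(\theta)).
\]
\end{itemize}
The exponent is optimal: there are escaping solutions with data
arbitrarily close to $\phi$ in $H^1$ and with $m\ge k\delta^{4/3}$.
\end{theorem}

For a perturbation in a fixed direction not orthogonal to $\phi$, we
have $|m|\approx\delta$. The theorem then applies with
$\theta\approx\delta^{1/4}$.

\begin{proof}
Put $s=\ell t/\beta$ and $H(s)=\eta/\ell$. We have
$\delta^2\lesssim\ell^3$, and $\ell^{1/2}\lesssim\theta$ because
$|m|\lesssim\delta$. By \eqref{e:planar}, \eqref{e:h} and
\eqref{e:apriori},
\begin{equation}\label{e:H}
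H_s=\operatorname{sgn}m-H^2+O\big(\ell(1+|H|)^3+\hat h\big),
\end{equation}
where $\hat h=h/|m|$ satisfies $\norm{\hat h}_{L^2(ds)}\lesssim\theta$.

(a) Let $r=H-\tanh s$. While $|r|\le1$,
\[
r_s=-(2\tanh s+r)r+O(\ell+\hat h),
\]
so $|r(s)|\lesssim\int_0^se^{-(s-s')}(\ell+\hat h)\,ds'\lesssim\theta$.
By continuity this holds for all $s$.

(b) Dividing \eqref{e:H} by $1+H^2$ gives
\begin{equation}\label{e:angle}
(\arctan H)_s=-1+O\big(\ell(1+|H|)+\hat h\big).
\end{equation}
As $\ell|H|\le\alpha$, it follows that $\ell T/\beta\le4$. Proposition
\ref{p:dich} gives $H\le C$, and so
\[
\big(\log(1+H^2)\big)_s=-2H(1+O(\alpha))+O(\hat h)\ge|H|-C-C\hat h.
\]
Hence $\ell\int|H|\,ds\lesssim\ell\log(1/\ell)\lesssim\theta$.
Integrating \eqref{e:angle} proves the first claim. The second follows
because $\arctan(\alpha/\ell)=\pi/2+O(\ell^{1/2})$.

For optimality, choose $\Psi\in C_c^\infty(\R)$ equal to
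$\calN''_\cs/(\cs|\calI'_\cs|)$ on $[0,2\cs\beta]$. For small $\ell$,
take $z_0=\ell^2\Psi(\ell x)$ and $v_0=\sigma\phi$, where
$\sigma=O(\ell^2)$ is chosen so that $m=\frac12\calN''_\cs\ell^2$. Then
$\delta_1\lesssim\ell^{3/2}$, so $m\ge k\delta_1^{4/3}$ and
$\Lambda\lesssim\ell$. Energy conservation gives
$\norm{Z_x}_{L^2}^2\lesssim\ell^{9/2}$. Duhamel's formula then gives
$\norm{Z(t)-z_0}_{L^2}\lesssim t\ell^{15/4}$.

As long as $s\le2$ and $H$ stays in a fixed bounded set, we therefore
have $\nu+h+X=O(\ell^2)$ and $\rho=\cs t+O(1)$. We keep the terms linear
in $z$ in \eqref{e:proj} and in $D$:
\[
\kappa\dot\eta=D+\inner{\Omega}{z}+o(\ell^2),\qquad
\Omega=\kappa f'(\phi)\dy\hat g_2-\phi.
\]
By \eqref{e:dual} and the integral of $Le_2=-\phi$, we have
$\int\Omega=\cs\calI'_\cs<0$. Thus $\inner{\Omega}{z}=-2m+o(\ell^2)$ and
$H_s=-1-H^2+o(1)$, with $H(0)=O(\ell)$. As $\ell\to0$, $H$ converges to
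$-\tan s$ locally uniformly on $[0,\pi/2)$. By \eqref{e:noreturn}, the
solution escapes.
\end{proof}

\begin{theorem}\label{t:rate}
Suppose that $\int_x^\infty u_0^2=o(x^{-3})$ as $x\to\infty$, and that
the solution is trapped with $c_+=\cs$. Then $t\eta(t)$ converges to $0$
or to $\beta$, and $t\eps(t)\to0$ in $L^2_{\rm loc}$.
\end{theorem}

\begin{proof}
Here $\Gamma(t)=o(t^{-3})$. By \eqref{e:h} and the Cauchy--Schwarz
inequality on dyadic intervals, $\int_t^\infty h=o(1/t)$. Both $\mu$ and
$\Phi$ tend to zero, so \eqref{e:lyap} on $[t,\infty)$ gives
$|\mu|\lesssim|\eta|^3+o(t^{-3})$. Then \eqref{e:planar} becomes
\[
\dot\eta=-(1+o(1))\eta^2/\beta+g,\qquad\int_t^\infty|g|=o(1/t).
\]
The function $\eta+\int_t^\infty g$ is eventually nonincreasing and tends
to zero. So $r=t(\eta+\int_t^\infty g)=t\eta+o(1)$ is eventually
nonnegative, and
\[
t\dot r=r-r^2/\beta+o(1)(1+r^2).
\]
Fix a small $\tau>0$. For large $t$, the right side is bounded below by
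a positive constant on $[\tau,\beta-\tau]$, and above by a negative
constant on $[\beta+\tau,\infty)$. Hence $r$ eventually stays within
$\tau$ of $0$ or within $\tau$ of $\beta$. This proves the first claim.
The second follows from $X+\nu\lesssim|D|+h=o(1/t)$.
\end{proof}

\subsection{The Threshold}

In this subsection we take $z_0=0$.

\begin{theorem}\label{t:threshold}
There are $\delta_2>0$ and a real function $\Sigma$ on
$\{\psi\in\calW:\inner{\psi}{\phi}=0,\ \norm{\psi}_\calW<\delta_2\}$,
with $\Sigma(0)=0$ and
\[
|\Sigma(\psi)-\Sigma(\tilde\psi)|\lesssim
(\norm{\psi}_\calW+\norm{\tilde\psi}_\calW)\norm{\psi-\tilde\psi}_a,
\]
such that the following holds for $u_0=(1+\sigma)\phi+\psi$ with
$|\sigma|\le\delta_2$.
\begin{itemize}
\item[(a)] If $\sigma<\Sigma(\psi)$, the solution escapes.
\item[(b)] If $\sigma>\Sigma(\psi)$, it is trapped with $c_+>\cs$.
\item[(c)] If $\sigma=\Sigma(\psi)$, it is trapped with $c_+\le\cs$.
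Either $|c-c_+|+\norm{\eps}_a=O(e^{-bt})$, or
$\norm{\eps}_a=O(t^{-2})$ and
\begin{align*}
c(t)&=\cs+\beta/t+O(t^{-2}\log t),\\
\rho(t)&=\cs t+\beta\log t+\rho_\infty+o(1)
\end{align*}
as $t\to\infty$, for some $\rho_\infty\in\R$. Both cases occur.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\psi$. The set of $\sigma$ that escape is open. We claim that the
set of $\sigma$ trapped with $\eta_+>0$ is open too. Given such a
solution, consider a nearby one. While it satisfies
$\eta_+/2\le\eta\le2\eta_+$ and $|D|\le\eta_+^2$, \eqref{e:planar} gives
\[
\frac d{dt}D^2=2D(\dot\mu-n'(\eta)\dot\eta)\le-k\eta_+D^2+Ch^2.
\]
Starting from a time $t_1$, we deduce that
\[
D(t)^2+\eta_+|\mu(t)-\mu(t_1)|\lesssim D(t_1)^2+e^{-2bt_1}.
\]
Take $t_1$ large, and then the data close. By \eqref{e:gron}, the right
side and $|\eta(t_1)-\eta_+|$ are as small as we wish. Since
$n(\eta)=\mu-D$, the two assumed bounds then persist for all time. This
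proves the claim.

If $\sigma\ne0$ and $|\sigma|\ge\norm{\psi}_\calW$, then
$m=\sigma\norm{\phi}_{L^2}^2+O(\sigma^2)$ and Theorem \ref{t:shadow}
applies. Such a $\sigma$ lies in the first open set if it is negative,
and in the second if it is positive. By connectedness, some $\sigma$
gives a threshold solution, and every such $\sigma$ has
$|\sigma|\le\norm{\psi}_\calW$.

Now consider two threshold data, and let
$\delta\approx\norm{\psi}_\calW+\norm{\tilde\psi}_\calW$. They are
bounded in $H^1_a$, so
$|\Delta\eta(0)|+\norm{\Delta v(0)}_a\lesssim\norm{\Delta u_0}_a$. The
quantity
\[
\kappa\zeta(0)=\inner{\phi(\cdot-\rho(0))}{u_0}-\inner{\phi}{\phi_{c(0)}}
\]
is a smooth function of $u_0\in L^2_a$. Its derivative at $\phi$ is
$\inner{\phi}{\cdot}$, since $\phi$ is orthogonal to $e_1$ and $e_2$.
Proposition \ref{p:lip} therefore gives
$|\Delta\sigma|\lesssim\delta\norm{\Delta u_0}_a$, and so
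$|\Delta\sigma|\lesssim\delta\norm{\Delta\psi}_a$. Thus the threshold
value $\Sigma(\psi)$ is unique and obeys the stated bound. Connectedness
gives (a) and (b). Part (c) follows from \eqref{e:layer} and Lemma
\ref{l:slow}.

The solitons with $c\le\cs$ are fast. For $\psi=\tau e_2$ with $\tau>0$
small, the threshold datum is $\phi_{\cs+\tau}+O(\tau^2)$. So
$\eta(0)=\tau+O(\tau^2)$ and $\norm{w(0)}_*=O(\tau^2)$. If this solution
were fast, \eqref{e:layer} would give $\eta_+>0$. Hence it is slow.
\end{proof}

\subsection{The Escape Profile}

We return to general $H^1$ data and to $v_0=0$.

\begin{theorem}\label{t:minimal}
There is a solution $U\in C((-\infty,0];H^1)$ of \eqref{e:kdv}, with
$N(U)=N(\phi)$ and $E(U)=E(\phi)$, that has the following properties.
\begin{itemize}
\item[(a)] There are functions $c,\rho$ such that, as $t\to-\infty$,
\begin{gather*}
\norm{U(t,\cdot+\rho(t))-\phi_{c(t)}}_{H^1}=O(|t|^{-3/2}),\\
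c(t)=\cs-\beta/|t|+O(t^{-2}\log|t|).
\end{gather*}
\item[(b)] If $u_j$ are escaping solutions and $u_j(0)\to\phi$ in $H^1$,
then $u_j(T_j+t,\cdot+\rho_j(T_j))\to U(t)$ in $H^1$ for every $t\le0$.
\item[(c)] If $\delta_0$ is small enough, every trapped solution with
$m\le0$ equals $\phi(x-\cs t-x_1)$ or $U(t_1-t,x_1-x)$ for some
$x_1\in\R$ and $t_1\le0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.} Let $u_j$ be escaping solutions. For now we
assume only that $\norm{u_j(0)-\phi}_{H^1}\le\delta_0$ and that
$\delta_j=\norm{u_j(0)-\phi}_{L^2}\to0$. Then $Z_j\to0$ in
$L^2\cap L^\infty$ and $h_j\to0$, uniformly in time. Also
$T_j\to\infty$, because $\eta_j(0)=0$ and
$|\dot\eta_j|\lesssim\eta_j^2+\delta_j$.

Translate $(T_j,\rho_j(T_j))$ to the origin. The functions $\eta_j$ and
$\rho_j$ are uniformly Lipschitz. The functions $V_j=u_j-Z_j$ are bounded
in $H^1\cap L^2_a$ on compact subsets of $(-\infty,0]$, and this space
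embeds compactly in $L^2_{a/2}$. Along a subsequence, $\eta_j$ and
$\rho_j$ converge locally uniformly, and $V_j(-i)$ converges in
$L^2_{a/2}$ for each integer $i\ge1$.

Now $V_j$ solves \eqref{e:kdv} up to the $x$-derivative of a term of size
$O(|Z_j||V_j|)$. By \eqref{e:gron}, it converges in
$C([-i,0];L^2_{a/2})$ to the $H^1$ solution with the limiting data at
time $-i$. These limits define a solution $U$ on $(-\infty,0]$, and
$u_j(t)\rightharpoonup U(t)$ in $H^1$.

\emph{Step 2: the limit is unique.} The decomposition \eqref{e:decomp}
passes to the limit with $Z=0$, $\rho(0)=0$ and $\eta(0)=-\alpha$. So
does the non-strict form of \eqref{e:boot}, and hence \eqref{e:basic}
holds for $U$. We have $D_j\to D$, and $w_j\rightharpoonup w$ in
$L^2_a$. From \eqref{e:slave} and \eqref{e:apriori},
\[
\norm{w}_*\le|D|,\qquad|\mu|\lesssim|\eta|^3.
\]
So \eqref{e:planar} holds with $h=0$, and
$\dot\eta=-\eta^2(1+O(\eta))/\beta$. Therefore $\eta<0$,
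\eqref{e:recip} holds, and
\[
|\eta|\approx(\alpha^{-1}+|t|)^{-1},\qquad X\lesssim\eta^2.
\]
Lemma \ref{l:compare} applies to any two such limits, with
$\delta=\alpha$ and $d=0$. They have the same $\eta$ and $v$, and then
the same $\rho$ by \eqref{e:proj}. So $U$ does not depend on the
sequence, and the whole sequence converges.

\emph{Step 3: parts (a) and (b).} The data $(1-1/j)\phi$ have $m<0$, so
they escape. For this sequence, \eqref{e:apriori} gives
$\norm{\eps}_{H^1}^2\lesssim|\eta|^3$ in the limit. With \eqref{e:recip}
this proves (a), and it determines $N(U)$ and $E(U)$. For any sequence
in Step 1 we have $N(u_j)\to N(U)$, so the convergence is strong in
$L^2$. In (b) we also have $E(u_j)\to E(U)$, so it is strong in $H^1$.

\emph{Step 4: part (c).} We have
$0\le n(\eta_+)=m-\frac12\lim\norm{\eps}_{L^2}^2$. So $m=0$, $\eta_+=0$
and $\eps\to0$ in $L^2$. Consider the solutions
\[
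u_j(t,x)=u(j-t,\rho(j)-x).
\]
Their data tend to $\phi$ in $L^2$. By \eqref{e:apriori}, they are within
$C\delta_1$ of $\phi$ in $H^1$ for large $j$. So the preceding results
apply to them once $\delta_0$ is decreased. Let $d$ be the $L^2$ distance
from $u_0$ to the translates of $\phi$. If $d=0$, then $u$ is the
soliton.

Suppose $d>0$. Since $u$ is trapped, $T_j>j$. For large $j$,
\eqref{e:apriori} at time $j$ gives $|\eta_j(j)|\ge kd$. As
$\Lambda_j\to0$, Proposition \ref{p:dich} shows that $\eta_j(j)\le-kd$,
that $u_j$ escapes, and that $T_j-j\lesssim d^{-4}$. Along a
subsequence, $j-T_j\to t_1\le0$. By Step 3, there are $x_j'$ such that
$u(j-T_j,x_j'-\cdot)\to U(0)$ in $L^2$. The $x_j'$ are bounded, because
$u(j-T_j)\to u(t_1)$ and $U(0)\ne0$. Hence $u(t_1,x_1-\cdot)=U(0)$ for
some $x_1$, and uniqueness for \eqref{e:kdv} proves (c).
\end{proof}

The solution $U(-t,-x)$ approaches $\phi$ with $t\eta\to-\beta$. So the
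decay hypothesis in Theorem \ref{t:rate} cannot be dropped.

It was suggested in \cite{MRS} that escaping solutions eventually
disperse. We do not prove this. Theorem \ref{t:minimal} shows that they
all leave along $U$, so the forward behavior of $U$ is the next thing to
determine. For $f(s)=s^5$, scattering of the analogous solution is the
subject of the recent preprint \cite{ZLL}.

\appendix
\section{Details of the Weighted Estimates}\label{s:app}

Let $A_0=\dy(-\dy^2+\cs)$. By \eqref{e:symbol} and Plancherel's theorem,
\begin{equation}\label{e:free}
\norm{e^{tA_0}}_{L^2_a\to L^2_a}\le e^{-a(\cs-a^2)t},\qquad
\norm{e^{tA_0}}_{H^{-1}_a\to L^2_a}\lesssim t^{-1/2}.
\end{equation}
Suppose $V\in L^\infty_{\rm loc}L^2_a$ solves
$V_t+V_{xxx}=\partial_xG_1$, where $|G_1|\lesssim|V|+|G_2|$. Duhamel's
formula, \eqref{e:free} and Gronwall's inequality show that $V$ is
continuous in $L^2_a$ and that
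\begin{equation}\label{e:gron}
\norm{V(t)}_a\le Ce^{Ct}\Big(\norm{V(0)}_a+\sup_{[0,t]}\norm{G_2}_a\Big).
\end{equation}
The same holds with $a/2$ in place of $a$.

An $H^1$ solution of \eqref{e:kdv} with data in $L^2_a$ lies in
$L^\infty_{\rm loc}([0,\infty);L^2_a)$. To see this, use \eqref{e:kato}
with the weights $e^{2ax}/(1+e^{2ax}/j)$ and let $j\to\infty$. So if
$z_0\in L^2_a$, then \eqref{e:gron} applies to $V=u-Z$ with $G_2=0$. The
bound involves only $V(0)=\phi+v_0$. It extends to all $z_0\in H^1$ by
approximation and Fatou's lemma, as in \cite{MT}. This gives the
regularity of $u-Z$ used in Section \ref{s:mod}.

\begin{proof}[Proof of Lemma \ref{l:norm}]
By \eqref{e:free}, $A$ generates a semigroup on $L^2_a$, with
\[
e^{tA}-e^{tA_0}=-\int_0^te^{(t-s)A_0}\,\dy f'(\phi)\,e^{sA}\,ds
\]
and $\norm{e^{tA}}_{H^{-1}_a\to L^2_a}\lesssim t^{-1/2}$ for $t\le1$. The
integrand is compact, since $f'(\phi)$ decays and $e^{tA_0}$ is
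smoothing. Its norm is integrable. So $e^{tA}$ is a compact perturbation
of an exponentially decaying semigroup. For such a semigroup, the
spectrum of the generator in $\re\lambda\ge0$ consists of finitely many
eigenvalues of finite multiplicity, and the semigroup decays
exponentially on the complementary spectral subspace
\cite[Section V.3]{EN}. By Proposition \ref{p:spec}, that subspace is
$\Pi L^2_a$. Hence
\[
\norm{e^{tA}\Pi}_{L^2_a\to L^2_a}\lesssim e^{-kt},\qquad
\norm{e^{tA}\Pi}_{H^{-1}_a\to L^2_a}\lesssim t^{-1/2}e^{-kt}.
\]
For smooth solutions, \eqref{e:symbol} and these bounds give
\begin{align*}
\frac d{dt}\norm{w}_a^2
&\le-a\norm{w}_{H^1_a}^2+C\norm{w}_a^2+C\norm{R}_{H^{-1}_a}^2,\\
\frac d{dt}\int_0^\infty\norm{e^{sA}w}_a^2\,ds
&\le-\norm{w}_a^2+C\norm{w}_a\norm{R}_{H^{-1}_a}.
\end{align*}
Set $\norm{w}_*^2=\norm{w}_a^2+M\int_0^\infty\norm{e^{sA}w}_a^2\,ds$ with
$M$ large. This proves the lemma for smooth solutions. The first
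inequality also gives convergence of smooth approximations in
$C_tL^2_a\cap L^2_tH^1_a$, and the general case follows.
\end{proof}

\end{document}
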